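\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tauf}{\tau^{\mathrm{fun}}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

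\title{Test modules for arbitrary Cartier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13F40, 14B05}
\keywords{test module, Cartier algebra, tight interior, $F$-pure submodule, $F$-finite ring}

\begin{document}

\begin{abstract}
We prove that Blickle's test module exists for every finite module over every Cartier algebra on an $F$-finite ring, and that such a module has only finitely many $F$-pure submodules. Both statements hold, more generally, over any Noetherian ring in which all but finitely many maximal ideals have $F$-finite residue field. In particular they hold over every Noetherian local ring of characteristic $p$.

Both statements fail over $k[x]$ whenever the field $k$ is not $F$-finite. It follows that an excellent ring $R$ is $F$-finite if and only if test modules exist over $R[x]$. Finally, we express the test module of the full Cartier algebra of any finite module over an $F$-finite ring in terms of tight interiors, removing two hypotheses from a theorem of Epstein and Schwede.
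\end{abstract}
\maketitle

\section{Introduction}

Test modules are a common generalization of the test ideals of rings, pairs and triples in characteristic $p>0$. Suppose that $M$ is a finite module over a Noetherian ring $R$, and that $\sC$ is an algebra of $p^{-e}$-linear maps acting on $M$. Blickle \cite{Bli} defined the test module $\tau(M,\sC)$ as the smallest $\sC$-submodule of $M$ which agrees generically with the stable image of $M$ under $\sC$. Blickle and St\"abler \cite{BS} later gave a functorial variant, which we denote by $\tauf(M,\sC)$ (see Section \ref{sec.Definitions} for both definitions). In either case it is not clear that a smallest such submodule exists. In this paper we show that it does, under a hypothesis which cannot be weakened for algebras of finite type over a field.

For $F$-finite $R$, Blickle proved existence when $M\subseteq R$, when $\sC$ is generated by one map (using his work with B\"ockle \cite{BB}), and when $R$ is of finite type over an $F$-finite field. Rings essentially of finite type over such a field are treated in \cite{BS}. Epstein and Schwede \cite[Theorem 5.6]{ES} added the case where $R$ is reduced, $\Supp M=\Spec R$, and $\sC$ is the algebra $\sC_M$ of all possible maps. Blickle expected existence over all $F$-finite rings, ``or even more generally'' \cite[after Definition 3.1]{Bli}. The question is recorded as open in \cite[Section 5]{ES}, and to our knowledge it has remained so. Our main result answers it.

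\vskip 6pt\noindent
{\bf Theorem \ref{thm.Main}.} [Existence and finiteness] {\it Let $R$ be a Noetherian ring of characteristic $p$ such that $R/\m$ is $F$-finite for all but finitely many maximal ideals $\m$; for instance, let $R$ be $F$-finite or semilocal. Let $\sC$ be any Cartier algebra over $R$, and let $M$ be a $\sC$-module which is finite over $R$. Then $M$ has only finitely many $F$-pure submodules, and $\tau(M,\sC)$ and $\tauf(M,\sC)$ exist.}
\vskip 6pt

Finiteness statements of this kind were known for a single map over an $F$-finite ring \cite[Section 4]{BB}, \emph{cf.}\ \cite{Hoc}. They were also known for compatible ideals of Frobenius split rings which are $F$-finite or local, see \cite{Sch,EH,Sha} and \cite[Section 3.4]{DT}. In the local case our theorem requires neither excellence, nor a splitting, nor any condition on the residue field. The theorem also makes unconditional those results of \cite{Bli,BS} whose only extra assumption on an $F$-finite ring is that test modules exist.

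One would like to drop the hypothesis on $R$ altogether, or at least to replace it by excellence. This is impossible. If $k$ is any field which is not $F$-finite, then $k[x]$ has a Frobenius splitting with no test ideal (Proposition \ref{prop.Line}). Say that \emph{test modules exist over $R$} if they exist for all $\sC$ and $M$. We obtain the following converse to the main theorem.

\vskip 6pt\noindent
{\bf Theorems \ref{thm.FiniteType} and \ref{thm.Stable}.} {\it Test modules exist over a finitely generated algebra $R$ over a field $k$ if and only if $k$ is $F$-finite or $R$ is Artinian. An excellent ring $R$ is $F$-finite if and only if test modules exist over $R[x]$.}
\vskip 6pt

In fact we determine all Noetherian rings over whose finitely generated algebras test modules exist. We do not classify the individual Noetherian rings over which they exist, see Remark \ref{rem.Tate}.

The theorem of Epstein and Schwede quoted above also identifies $\tau(M,\sC_M)$ with the tight interior $M_*$. We give a formula which needs neither their reducedness hypothesis nor their support hypothesis.

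\vskip 6pt\noindent
{\bf Theorem \ref{thm.Interior}.} {\it Let $R$ be an $F$-finite ring and $M$ any finite $R$-module. Then
\[
\tau(M,\sC_M)=\sum_{\p\in\Min M}(0:_M\p)_{*(R/\p)}
\quad\text{and}\quad
\tauf(M,\sC_M)=\sum_{\p\in\Ass M}(0:_M\p)_{*(R/\p)}.
\]}

\begin{remark}
Several of our arguments adapt familiar ones. The reduction in Section \ref{sec.Finiteness} refines Blickle's theorem that the existence of test modules is equivalent to a finite length condition \cite{Bli}. In the $F$-finite case, we find one map in $\sC$ that is not nilpotent by the minimal rank argument used to prove Levitzki's theorem on semigroups of nilpotent matrices, \emph{cf.}\ \cite{RR}. We write maps as matrices, as in \cite{KZ}. In the local case we combine Chevalley's lemma with the pigeonhole argument behind the Brian\c con--Skoda and Skoda theorems of \cite{HH90,HT}. The two cases are joined by a variant of a theorem of Datta and Smith \cite{DS}.
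\end{remark}

\section{Definitions and basic properties of test modules}
\label{sec.Definitions}

Throughout, $R$ is a commutative Noetherian ring of characteristic $p>0$, and $q=p^e$, $q'=p^{e'}$, and so on. We write ${}^eM$ for $M$ with scalars restricted along the $e$th power of Frobenius. An element of $\Hom_R({}^eM,L)$ is regarded as a \emph{$p^{-e}$-linear map}, that is, an additive map $\phi:M\to L$ with $\phi(r^qm)=r\phi(m)$. If $N\subseteq M$ is an $R$-submodule, then so is $\phi(N)\subseteq L$, and $\phi(I^{[q]}N)=I\phi(N)$ for every ideal $I$.

A \emph{Cartier algebra} over $R$ is a graded ring $\sC=\bigoplus_{e\ge0}\sC_e$, together with a surjection $R\to\sC_0$, such that $r\phi=\phi r^q$ for $r\in R$ and $\phi\in\sC_e$. We put $\sC_+=\bigoplus_{e\ge1}\sC_e$. By a \emph{$\sC$-module} we always mean a left $\sC$-module which is finite over $R$. Its \emph{submodules} are its $\sC$-submodules. The basic example is the action on a finite $R$-module $M$ of the \emph{full Cartier algebra}
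\[
\sC_M=R\oplus\bigoplus_{e\ge1}\Hom_R({}^eM,M).
\]
A $\sC$-module $M$ is \emph{$F$-pure} if $\sC_+M=M$, and \emph{nilpotent} if $\sC_+^nM=0$ for some $n$. If $M$ is $F$-pure, then $M=\sum_{e\ge n}\sC_eM$ for every $n$.

The action of $\sC$ extends to localizations by $\phi(m/s)=\phi(s^{q-1}m)/s$, and the formation of $\sC_+M$ commutes with localization. For an ideal $I$, both $(0:_MI)$ and the $I$-power torsion $H^0_I(M)$ are submodules of $M$. We need the following theorem, which does not assume $F$-finiteness.

\begin{thm}[{\cite[Proposition 2.13]{Bli}}]
For every $\sC$-module $M$, the chain $M\supseteq\sC_+M\supseteq\sC_+^2M\supseteq\cdots$ stabilizes.
\end{thm}

The stable term is denoted by $\ul M$. It is the largest $F$-pure submodule of $M$.

\begin{remark}\label{rem.Generate}
Let $\Gamma$ be any family of maps on a finite $R$-module $M$, each of them $p^{-e}$-linear for a specified $e\ge1$. Together with $R$, it generates a Cartier algebra $\sD\subseteq\sC_M$. The $\sD$-submodules of $M$ are the $R$-submodules $N$ stable under $\Gamma$, and for these $\sD_+N=\sum_{\phi\in\Gamma}\phi(N)$. We use this to change the base ring. For example, a $\sC$-module killed by an ideal $I$ may be viewed as a module over a Cartier algebra over $R/I$, with the same submodules and the same $F$-pure submodules.
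\end{remark}

\begin{lemma}\label{lem.Powers}
Let $N$ be a submodule of an $F$-pure module $M$, and let $c\in R$. If $c^nM\subseteq N$ for some $n\ge1$, then $cM\subseteq\ul N$.
\end{lemma}

\begin{proof}
Let $j\ge n$. The module $M$ is spanned by elements $\phi(m)$, where $\phi$ is a product of $j$ homogeneous elements of $\sC_+$. Such a $\phi$ has degree $e\ge j$, so $c\phi(m)=\phi(c^qm)\in\sC_+^jN$. Now take $j\gg0$.
\end{proof}

It is convenient to treat the two kinds of test module together. For a prime $\p$, put $M(\p)=\ul{H^0_\p(M)}$. Note that $M(\p)_\p=0$ unless $\p\in\Ass M$. We write $\Min M$ for the set of minimal primes of $\Supp M$.

\begin{defn}
Let $\Sigma$ be a set of primes. A submodule $N\subseteq M$ is \emph{$\Sigma$-large} if $N_\p\supseteq M(\p)_\p$ for all $\p\in\Sigma$. The smallest $\Sigma$-large submodule, if there is one, is denoted by $\tau(M,\sC)$ when $\Sigma=\Min\ul M$, and by $\tauf(M,\sC)$ when $\Sigma=\Ass M$.
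\end{defn}

These are the usual test modules. If $\p\in\Min\ul M$, then $\ul M_\p$ is $F$-pure and $\p$-power torsion, so $\ul M_\p=M(\p)_\p$. Hence $\tau(M,\sC)$ is the smallest submodule agreeing with $\ul M$ at the generic points of $\Supp\ul M$, as in \cite[Definition 3.1]{Bli}. For any $\p$, we have $N_\p\supseteq M(\p)_\p$ if and only if $H^0_\p(M_\p)/H^0_\p(N_\p)$ is nilpotent. This is the condition imposed in \cite[Section 1]{BS}.

\begin{defn}
A $\sC$-module $M$ is \emph{generically simple} if it is nonzero and $F$-pure, it is a torsion-free $R/\p$-module for some prime $\p$, and every nonzero submodule has the same rank as $M$.
\end{defn}

For such an $M$, every nonzero submodule $N$ contains $sM$ for some $s\notin\p$. Thus finite intersections of nonzero submodules are nonzero, and $\ul N\ne0$ by Lemma \ref{lem.Powers}. Moreover, either test module of $M$ exists exactly when $M$ has a smallest nonzero submodule.

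\section{Finiteness of $F$-pure submodules}
\label{sec.Finiteness}

In this section we reduce all of our questions to generically simple modules. No hypothesis on $R$ is needed. The first step is known for a single map over an $F$-finite ring \cite{BB}, \emph{cf.}\ \cite{Hoc}.

\begin{lemma}\label{lem.End}
Let $S$ be a simple $\sC$-module with $\sC_+S\ne0$. Then $D=\End_\sC(S)$ is finite.
\end{lemma}

\begin{proof}
Let $\p$ be maximal in $\Ass S$. Then $S=(0:_S\p)$, and $S$ is torsion-free over $R/\p$. Let $K$ be the fraction field of $R/\p$, put $V=S_\p$, and let $r=\dim_KV$. The division ring $D$ embeds in $\End_K(V)$, and it commutes with the action of $\sC$ on $V$. Since $S$ is $F$-pure, there are homogeneous elements $\phi_0,\dots,\phi_{r^2}\in\sC_+$ which act nontrivially on $V$ and have degrees $e_0<\dots<e_{r^2}$. Put $n=e_{r^2}!$.

Let $u\in D$ have characteristic polynomial $g\in K[T]$. Let $g_i$ be obtained from $g$ by raising each coefficient to the power $q_i=p^{e_i}$. Then
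\[
\phi_i\circ g_i(u)=g(u)\circ\phi_i=0,
\]
so $g_i(u)$ is not invertible. The roots of $g_i$ in $\overline K$ are the $q_i$th powers of the roots of $g$. Hence for each $i$ there is a pair $(\alpha,\beta)$ of eigenvalues of $u$ with $\alpha^{q_i}=\beta$.

There are at most $r^2$ pairs, so some eigenvalue $\alpha$ satisfies $\alpha^{q_i}=\alpha^{q_j}$ with $i<j$. Since $e_j-e_i$ divides $n$, we get $\alpha^{p^n}=\alpha$. Therefore $u^{p^n}-u\in D$ is not invertible, and so it is zero.

By Jacobson's theorem \cite{Jac}, a ring satisfying the identity $u^{p^n}=u$ is commutative. Thus $D$ is a field with at most $p^n$ elements.
\end{proof}

\begin{prop}[Reduction to generically simple modules]\label{prop.Reduction}
For a Cartier algebra $\sC$ over $R$, the following are equivalent.
\begin{itemize}
\item[(i)] Every $\sC$-module has only finitely many $F$-pure submodules.
\item[(ii)] $\tau(M,\sC)$ exists for every $\sC$-module $M$.
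\item[(iii)] $\tauf(M,\sC)$ exists for every $\sC$-module $M$.
\item[(iv)] Every generically simple $\sC$-module has a smallest nonzero submodule.
\end{itemize}
\end{prop}

\begin{proof}
Assume (i), and fix $M$ and $\Sigma$. Finite intersections of $\Sigma$-large submodules are $\Sigma$-large. If $N$ is $\Sigma$-large then so is $\ul N$, because each $M(\p)$ is $F$-pure. Hence the intersection of the finitely many $F$-pure $\Sigma$-large submodules is the smallest $\Sigma$-large submodule. This proves (ii) and (iii). Each of these implies (iv), as noted above.

Assume (iv), and suppose that some $M$ has infinitely many $F$-pure submodules. As $M$ is Noetherian, we may pass to a quotient and assume that every proper quotient of $M$ has only finitely many. We reach a contradiction in three steps.

First, $M$ has no nonzero nilpotent submodule. Indeed, suppose that $Z\neq 0$ and $\sC_+^nZ=0$. An $F$-pure submodule $N$ equals $\sC_+^n(N+Z)$, so it is determined by its image in $M/Z$. This image is $F$-pure, so there are only finitely many possibilities for $N$, contrary to assumption.

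Second, every nonzero submodule $N$ contains a simple submodule. Choose $\p$ maximal in $\Ass N$, so that $(0:_N\p)$ is nonzero and torsion-free over $R/\p$. Let $L$ be a nonzero submodule of $(0:_N\p)$ of least rank. By the first step $\ul L\ne0$, so $\ul L$ is generically simple. Its smallest nonzero submodule is simple.

Third, $M$ has only finitely many simple submodules. Their sum is semisimple and Noetherian, so it is a finite direct sum $S_1\oplus\dots\oplus S_t$ of simple modules. No $S_i$ is nilpotent, by the first step. Thus $\Hom_\sC(S_i,\bigoplus_jS_j)$ is finite for each $i$, by Lemma \ref{lem.End} and Schur's lemma. Every simple submodule is the image of an element of one of these groups.

Now each nonzero $F$-pure submodule $N$ contains one of finitely many simple submodules $S$, and $N/S$ is one of the finitely many $F$-pure submodules of $M/S$. This is the desired contradiction.
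\end{proof}

\begin{defn}
We call $R$ \emph{Cartier finite} if the conditions of Proposition \ref{prop.Reduction} hold for every Cartier algebra over $R$.
\end{defn}

So $R$ is Cartier finite exactly when test modules exist over $R$, in either sense. The property passes to quotient rings, since a Cartier algebra over $R/I$ is also one over $R$.

\begin{corollary}\label{cor.FG}
Suppose that $R$ is Cartier finite and $M$ is a $\sC$-module. Then $\tau(M,\sC)=\tau(M,\sD)$ for some finitely generated Cartier subalgebra $\sD\subseteq\sC$. The same holds for $\tauf$.
\end{corollary}

\begin{proof}
Choose a finitely generated $\sD_0\subseteq\sC$ for which $\ul M$ and the modules $M(\p)$, $\p\in\Ass M$, are $F$-pure. These modules are then the same for all algebras $\sD$ between $\sD_0$ and $\sC$. Hence $\tau(M,\sD)$ increases with $\sD$, and it is contained in $\tau(M,\sC)$. Choose a finitely generated $\sD\supseteq\sD_0$ with $\tau(M,\sD)$ maximal. Adjoining a homogeneous element of $\sC$ to $\sD$ does not change this module. It is therefore stable under $\sC$, and so it equals $\tau(M,\sC)$. The proof for $\tauf$ is identical.
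\end{proof}

\begin{remark}
When $M$ is an ideal of a reduced $F$-finite ring, Ajit \cite{Aji} recently proved that a single generator suffices. This does not extend to modules. Let $M=\mathbb F_p^2$, and let $\sC$ be generated in degree one by the linear maps which kill the second basis vector. Then $\tau(M,\sC)=M$, but every homogeneous element of $\sC_+$ has rank at most one.
\end{remark}

\section{Test modules over $F$-finite rings}
\label{sec.Ffinite}

In this section $R$ is an $F$-finite domain with fraction field $K$, and $M$ is a generically simple $\sC$-module which is torsion-free over $R$. We identify $M\otimes_RK$ with $K^r$.

Fix a nonzero $p^{-1}$-linear map $\Phi:K\to K$, and let it act on $K^r$ coordinatewise. The space $\Hom_K({}^eK,K)$ is one-dimensional over ${}^eK$, with basis $\Phi^e$. So for $\phi\in\sC_e$ there is a unique $r\times r$ matrix $U_\phi$ over $K$ with
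\[
\phi(v)=\Phi^e(U_\phi v)\qquad\text{for all }v\in K^r.
\]
Write $U^{[q]}$ for the entrywise $q$th power of a matrix $U$. This operation respects products and preserves rank. We have $U\Phi^e(v)=\Phi^e(U^{[q]}v)$, and consequently
\[
U_{\phi\psi}=U_\phi^{[q']}\,U_\psi\qquad\text{for }\phi\in\sC_e,\ \psi\in\sC_{e'}.
\]

\begin{lemma}[A map of stable rank]\label{lem.Stable}
There are $a\ge1$ and $\chi\in\sC_a$ such that, with $Q=p^a$, the matrix $X=U_\chi$ is nonzero and
\[
X^{[Q]}XY=X^{[Q]}
\]
for some $r\times r$ matrix $Y$ over $K$.
\end{lemma}

\begin{proof}
Among the homogeneous elements of $\sC_+$ which act nontrivially, choose $\phi\in\sC_e$ so that $U=U_\phi$ has the least possible rank $\rho$. Let $N\neq 0$ be the submodule generated by $\phi(M)$. Since $\ul N\ne0$, the submodule $\sC_+N=\sC_+\phi(M)$ is nonzero. Hence it contains $sM$ for some $s\ne0$. But $\phi(sM)\supseteq\phi(s^qM)=s\phi(M)\ne0$. So there is $\psi\in\sC_{e'}$, with $e'\ge1$, such that $\phi\psi\phi$ acts nontrivially.

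Put $\chi=\phi\psi$, so that $Q=qq'$ and $X=U^{[q']}U_\psi\ne0$. The matrix $X^{[q]}U$ of $\chi\phi$ is nonzero and has rank at most $\rho$. By minimality its rank is $\rho$. Taking entrywise $q'$th powers gives
\[
\rank\big(X^{[Q]}U^{[q']}\big)=\rho=\rank U^{[q']}.
\]
Thus $X^{[Q]}$ is injective on the column space of $U^{[q']}$, which contains the column space of $X$. It follows that $\rank(X^{[Q]}X)=\rank X=\rank X^{[Q]}$. So $X^{[Q]}X$ and $X^{[Q]}$ have the same column space, and $Y$ exists.
\end{proof}

\begin{prop}[Test elements]\label{prop.TestElement}
There is a nonzero $c\in R$ such that $cM\subseteq N$ for every nonzero submodule $N\subseteq M$.
\end{prop}

\begin{proof}
Take $\chi$, $X$ and $Y$ from Lemma \ref{lem.Stable}, and let $N'$ be the submodule generated by $\chi(M)$. It is nonzero, so it has rank $r$. Choose $c\ne0$ such that, with $B=R_c$:
\begin{itemize}
\item[(a)] $B$ is regular, and $\Phi$ restricts to a generator of the ${}^1B$-module $\Hom_B({}^1B,B)$;
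\item[(b)] $N'_c=M_c=B^r$ inside $K^r$;
\item[(c)] the entries of $X$ and $Y$ lie in $B$.
\end{itemize}
This is possible because the regular locus of $R$ is open \cite{Kun}, and the other conditions concern finite modules and hold over $K$.

By (a), the map $\Phi^e$ generates $\Hom_B({}^eB,B)$ for all $e$ \cite[Lemma 3.9]{Sch}. Regular $F$-finite rings are strongly $F$-regular \cite[Theorem 3.1]{HH89}. Therefore
\begin{equation}\label{eq.SFR}
\text{for each nonzero }f\in B,\qquad\Phi^e(fB)=B\quad\text{for all }e\gg0.
\end{equation}

Let $X_n$ be the matrix of $\chi^n$, so that $X_1=X$ and $X_{n+1}=X^{[Q^n]}X_n$. We claim that
\begin{equation}\label{eq.Columns}
X_{n+1}B^r=X^{[Q^n]}B^r\qquad\text{for all }n\ge0.
\end{equation}
This is clear for $n=0$. Lemma \ref{lem.Stable} gives $X^{[Q^{n+1}]}X^{[Q^n]}Y^{[Q^n]}=X^{[Q^{n+1}]}$. So if the claim holds for $n$, then by (c),
\[
X_{n+2}B^r=X^{[Q^{n+1}]}X^{[Q^n]}B^r=X^{[Q^{n+1}]}B^r.
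\]
This proves the claim.

Now let $N$ be a nonzero submodule, and choose $f\ne0$ with $fM\subseteq N$. For $n\gg0$, equations \eqref{eq.Columns} and \eqref{eq.SFR} give
\begin{align*}
N_c\supseteq\chi^{n+1}(fB^r)&=\Phi^a\Big(\Phi^{na}\big(X^{[Q^n]}fB^r\big)\Big)\\
&=\Phi^a\big(X\,\Phi^{na}(fB^r)\big)=\Phi^a(XB^r)=\chi(M_c).
\end{align*}
Since $N_c$ is stable under $\sC$, it contains $N'$. By (b), $N_c=M_c$. So a power of $c$ kills $M/N$, and $cM\subseteq N$ by Lemma \ref{lem.Powers}.
\end{proof}

\begin{thm}\label{thm.Ffinite}
Every $F$-finite ring is Cartier finite.
\end{thm}

\begin{proof}
We check condition (iv) of Proposition \ref{prop.Reduction}. By Remark \ref{rem.Generate}, we may assume that the ring is a domain and the module is torsion-free. Then the intersection of all nonzero submodules is nonzero by Proposition \ref{prop.TestElement}.
\end{proof}

\section{Test modules without $F$-finiteness}
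\label{sec.Local}

When $R$ is not $F$-finite, the generator $\Phi$ is no longer available. Over a local ring we will show instead that the nonzero submodules of a generically simple module $M$ cannot lie arbitrarily deep in $M$. The estimate we need holds over any ring.

\begin{lemma}[Skoda-type estimate]\label{lem.Skoda}
Let $N$ be a submodule of an $F$-pure module $M$, and let $I=(x_1,\dots,x_d)$ be an ideal. Suppose that $f\in I^\nu$ with $\nu\ge d$, and that $fM\subseteq N$. Then $fM\subseteq I^{\nu-d}N$.
\end{lemma}

\begin{proof}
Let $q>\nu$. Write a monomial of degree $(q-1)\nu$ in the $x_i$ as $x^{q\beta+\gamma}$, with $0\le\gamma_i\le q-1$. Then
\[
q|\beta|\ge(q-1)(\nu-d)>q(\nu-d-1),
\]
so $|\beta|\ge\nu-d$. Hence $f^{q-1}\in(I^{\nu-d})^{[q]}$. For $\phi\in\sC_e$ we get
\[
f\phi(M)=\phi(f^{q-1}fM)\subseteq\phi\big((I^{\nu-d})^{[q]}N\big)\subseteq I^{\nu-d}N.
\]
As $M$ is $F$-pure, it is the sum of the modules $\phi(M)$ with $\phi\in\sC_e$ and $p^e>\nu$.
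\end{proof}

\begin{prop}\label{prop.Complete}
Every complete local ring is Cartier finite.
\end{prop}

\begin{proof}
As before, we may assume that $R$ is a complete local domain, and we must find a smallest nonzero submodule of a torsion-free generically simple module $M$. If $R$ is a field, then $M$ is simple. Otherwise, by Cohen's structure theorem, $R$ is finite over a subring $A=k[[x_1,\dots,x_d]]$ with $d\ge1$. Let $\n$ be the maximal ideal of $A$, and let $\ord$ be the $\n$-adic valuation.

We claim that no nonzero submodule $N$ is contained in $\n^{d+1}M$. The nonzero ideal $(N:_RM)$ contains a nonzero element $f\in A$. After multiplying $f$ by $x_1^d$, we may assume that $\nu=\ord f\ge d$. If $N\subseteq\n^{d+1}M$, then Lemma \ref{lem.Skoda} with $I=\n R$ gives $fM\subseteq\n^{\nu+1}M$. Since $M$ is finite and torsion-free over $A$, some $A$-linear map $M\to A$ has a nonzero image $J$. Then $fJ\subseteq\n^{\nu+1}J$. Comparing the least orders of the elements on each side gives $\nu\ge\nu+1$. This proves the claim.

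We finish with the argument of Chevalley's lemma. The family of nonzero submodules is closed under finite intersections, and $M/\n^tM$ has finite length. So among the images of nonzero submodules in $M/\n^tM$ there is a smallest one, say $N_t$. A single submodule can be chosen to realize both $N_{t+1}$ and $N_t$, so the maps $N_{t+1}\to N_t$ are surjective. By the claim, $N_{d+1}\ne0$. Since $M$ is complete, there is a nonzero element $z\in\varprojlim N_t\subseteq M$. For every nonzero submodule $N$ we have $z\in\bigcap_t(N+\n^tM)=N$. Thus the intersection of the nonzero submodules is nonzero.
\end{proof}

\begin{corollary}\label{cor.Semilocal}
Every semilocal ring is Cartier finite.
\end{corollary}

\begin{proof}
Let $M$ be a $\sC$-module and $\m$ a maximal ideal, and use hats to denote $\m$-adic completion. Each $\phi\in\sC_e$ maps $(\m^n)^{[q]}M$ into $\m^nM$, so it is $\m$-adically continuous. It therefore extends to a continuous map $\widehat\phi$ on $\widehat M$, which is $p^{-e}$-linear over $\widehat R$ by continuity. The maps $\widehat\phi$ of positive degree generate a Cartier algebra over $\widehat R$, as in Remark \ref{rem.Generate}.

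Let $N\subseteq M$ be an $F$-pure submodule. Then $\widehat N$ is the closure of the image of $N$ in $\widehat M$, so it is stable under the maps $\widehat\phi$. The $\widehat R$-submodule $\sum\widehat\phi(\widehat N)$ contains the image of $\sC_+N=N$, so it equals $\widehat N$. Thus $\widehat N$ is $F$-pure, and by Proposition \ref{prop.Complete} there are only finitely many possibilities for it. Finally, $N$ is determined by its completions at the finitely many maximal ideals.
\end{proof}

Datta and Smith \cite{DS} showed that a domain with $F$-finite fraction field is $F$-finite as soon as it admits a nonzero $p^{-e}$-linear map. We need the same statement with a residue field in place of the fraction field. The embedding into a double dual is their idea.

\begin{lemma}\label{lem.OnePoint}
Let $R$ be a domain with a nonzero $p^{-e}$-linear map $\psi:R\to R$, where $e\ge1$. If $R/\m$ is $F$-finite for one maximal ideal $\m$, then $R$ is $F$-finite.
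\end{lemma}

\begin{proof}
The module ${}^eR/\m\,{}^eR={}^e(R/\m^{[q]})$ has a finite filtration by copies of ${}^e(R/\m)$, so it is finite over $R$. Choose a finite $R$-submodule $G\subseteq{}^eR$ with ${}^eR=G+\m\,{}^eR$. Then ${}^eR=G+\m^n\,{}^eR$ for all $n$. An element of $H=\Hom_R({}^eR,R)$ which vanishes on $G$ has image in $\bigcap_n\m^n=0$. So $H$ embeds in $\Hom_R(G,R)$, and it is finite over $R$.

Fix $u$ with $\psi(u)\ne0$. For $0\ne s\in R$, the map $y\mapsto\psi(s^{q-1}uy)$ lies in $H$ and sends $s$ to $s\psi(u)\ne0$. Hence ${}^eR$ embeds in the finite module $\Hom_R(H,R)$. So ${}^eR$ is finite, and so is its submodule ${}^1R$.
\end{proof}

\begin{thm}[Existence and finiteness]\label{thm.Main}
Let $R$ be a Noetherian ring of characteristic $p$ such that $R/\m$ is $F$-finite for all but finitely many maximal ideals $\m$. Then for every Cartier algebra $\sC$ over $R$ and every $\sC$-module $M$, the set of $F$-pure submodules of $M$ is finite, and $\tau(M,\sC)$ and $\tauf(M,\sC)$ exist.
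\end{thm}

\begin{proof}
We check condition (iv) of Proposition \ref{prop.Reduction}. The hypothesis passes to quotient rings, so we may assume that $R$ is a domain and that $M$ is torsion-free and generically simple. If $R$ is semilocal, apply Corollary \ref{cor.Semilocal}.

Otherwise, some maximal ideal has $F$-finite residue field. Choose a nonzero $R$-linear map $\lambda:M\to R$. Since $M$ is $F$-pure, there are $e\ge1$, $\phi\in\sC_e$ and $m\in M$ with $\lambda(\phi(m))\ne0$. Then $y\mapsto\lambda(\phi(ym))$ is a nonzero $p^{-e}$-linear map on $R$. By Lemma \ref{lem.OnePoint}, $R$ is $F$-finite, and Theorem \ref{thm.Ffinite} applies.
\end{proof}

\section{Rings without test modules}
\label{sec.Counterexamples}

We now show that Theorem \ref{thm.Main} needs a hypothesis on $R$, even when $M=R$ is an excellent principal ideal domain and $\sC$ is generated by one Frobenius splitting.

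\begin{prop}\label{prop.Line}
Let $k$ be a field which is not $F$-finite, and put $A=k[x]$. There are a $p^{-1}$-linear map $\phi:A\to A$ with $\phi(1)=1$, and distinct elements $t_1,t_2,\ldots\in k$, such that every ideal $(x-t_i)$ is stable under $\phi$. In particular, there is no smallest nonzero $\phi$-stable ideal.
\end{prop}

\begin{proof}
Let $T$ be a $p$-basis of $k$. It is infinite, so it contains distinct elements $t_1,t_2,\ldots$. Call a monomial \emph{reduced} if all its exponents are less than $p$. The reduced monomials in $\{x\}\cup T$ form a basis of $A$ over $A^p$.

Put $y_i=x-t_i$. For each $n$, the ring
\[
A^p[x,t_1,\dots,t_n]=A^p[x,y_1,\dots,y_n]
\]
is free of rank $p^{n+1}$ over $A^p$. It is spanned by the $p^{n+1}$ reduced monomials in $x,y_1,\dots,y_n$, so these form a basis. It follows that the reduced monomials in
\[
\{x\}\cup\{y_1,y_2,\ldots\}\cup(T\setminus\{t_1,t_2,\ldots\})
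\]
form a basis of $A$ over $A^p$. Let $\phi$ be the $p^{-1}$-linear map which sends $1$ to $1$ and kills every other member of this basis.

Let $\mu$ be a member of the basis. Either $y_i\mu$ is a member of the basis other than $1$, or $y_i\mu=y_i^p\mu'$ for some member $\mu'$. In both cases $\phi(y_i\mu)\in(y_i)$. So $(y_i)$ is stable under $\phi$. Finally, $\bigcap_i(y_i)=0$.
\end{proof}

By Corollary \ref{cor.Semilocal}, every localization of this example at a prime has a test ideal. These local test ideals do not come from an ideal of $A$.

\begin{thm}\label{thm.FiniteType}
Let $R$ be a finitely generated algebra over a field $k$. Then $R$ is Cartier finite if and only if $k$ is $F$-finite or $R$ is Artinian. Equivalently, for such $R$ the hypothesis of Theorem \ref{thm.Main} is necessary as well as sufficient.
\end{thm}

\begin{proof}
If $k$ is $F$-finite or $R$ is Artinian, then Theorem \ref{thm.Main} applies. Suppose that neither holds. Since Cartier finiteness passes to quotients, we may assume that $R$ is a domain of dimension one. By Noether normalization, $R$ is finite over a subring $A=k[x]$.

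Take $\phi$ and the $y_i$ from Proposition \ref{prop.Line}. On the torsion-free $R$-module $M=\Hom_A(R,A)$, define a $p^{-1}$-linear map $\phi_M$ by
\[
\phi_M(g)(s)=\phi\big(g(s^p)\big).
\]
Let $\sC$ be the Cartier algebra that it generates. Evaluation at $1$ is a map $\varepsilon:M\to A$ with $\varepsilon\circ\phi_M=\phi\circ\varepsilon$. Its image is a nonzero ideal $J$, and $\phi(J)\supseteq J$ because $\phi(j^p)=j$. Hence $\phi_M$ is not nilpotent, and $\ul M\ne0$.

The modules $y_iM=\Hom_A(R,y_iA)$ are $\sC$-submodules which agree with $M$ generically. A test module would be nonzero and contained in all of them. But their intersection is zero, so $\tau(M,\sC)$ does not exist.
\end{proof}

\begin{thm}\label{thm.Stable}
For a Noetherian ring $R$ of characteristic $p$, the following are equivalent.
\begin{itemize}
\item[(i)] Every finitely generated $R$-algebra is Cartier finite.
\item[(ii)] $R[x,y]$ is Cartier finite.
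\item[(iii)] Every field which is finitely generated as an $R$-algebra is $F$-finite.
\end{itemize}
If $R$ is excellent, they are also equivalent to each of the following.
\begin{itemize}
\item[(iv)] $R[x]$ is Cartier finite.
\item[(v)] $R$ is $F$-finite.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{thm.Main} shows that (iii) implies (i), and (i) clearly implies (ii).

Assume (ii). Let $L$ be a field as in (iii), let $\p$ be the kernel of $R\to L$, and let $K$ be the fraction field of $R/\p$. By Zariski's lemma, $L$ is finite over $K$. By the Artin--Tate lemma, $K$ is then a finitely generated $R$-algebra, so $K=(R/\p)[1/f]$ for some $f$. Thus $K[x]$ is a quotient of $R[x,y]$, and it is Cartier finite. By Theorem \ref{thm.FiniteType}, $K$ is $F$-finite, and hence so is $L$.

The implications (v)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are clear. Assume that $R$ is excellent and that (iv) holds. For each maximal ideal $\m$, the ring $(R/\m)[x]$ is Cartier finite, so $R/\m$ is $F$-finite. An excellent local ring with $F$-finite residue field is $F$-finite \cite[Corollary 2.6]{Kun}. Hence each $R_\m$ is $F$-finite, and so is the fraction field $K$ of $R/\p$ for each prime $\p$. By excellence, the integral closure of $R/\p$ in the finite extension $K^{1/p}$ is finite over $R/\p$. It contains $(R/\p)^{1/p}$, so $R/\p$ is $F$-finite. A prime filtration of $R$ now shows that $R$ is $F$-finite.
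\end{proof}

\begin{remark}\label{rem.Tate}
For general Noetherian rings the hypothesis of Theorem \ref{thm.Main} is not necessary, because a ring may have very few $p^{-e}$-linear maps. Datta and Murayama \cite{DM}, using an example of Gabber, give a complete non-Archimedean field $k$ such that the Tate algebra $k\langle x\rangle$ has no nonzero $p^{-1}$-linear map. This $k$ is not $F$-finite, and it is the residue field at infinitely many maximal ideals.

On the other hand, $k\langle x\rangle$ has no nonzero $p^{-e}$-linear map $\psi$ for any $e\ge1$, since $y\mapsto\psi(uy^{q/p})$ is $p^{-1}$-linear for every $u$. As in the proof of Theorem \ref{thm.Main}, it has no torsion-free generically simple module. It is a one-dimensional domain, so every generically simple module is supported at a closed point, and is simple. Thus $k\langle x\rangle$ is Cartier finite.
\end{remark}

\section{Test modules and tight interior}
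\label{sec.Interior}

In this section $R$ is $F$-finite, $M$ is a finite $R$-module, and the Cartier algebra is $\sC_M$. The \emph{tight interior} \cite[Section 2]{ES} of a module $L$ over an $F$-finite ring $S$ is
\[
L_{*S}=\bigcap_{c\in S^\circ}\ \bigcap_{e_0\ge0}\ \sum_{e\ge e_0}\big\{g(c)\ :\ g\in\Hom_S({}^eS,L)\big\},
\]
where $S^\circ$ is the complement of the minimal primes. We use three facts from \cite{ES}.
\begin{itemize}
\item Module maps carry tight interiors into tight interiors \cite[Lemma 2.1]{ES}.
\item If $S$ is a domain, then $S_{*S}$ is the big test ideal, and in particular is nonzero \cite[Proposition 2.3 and Theorem 2.5]{ES}.
\item $M_{*R}=\sum_{\p\in\Min R}(0:_M\p)_{*(R/\p)}$ \cite[Proposition 2.8]{ES}.
\end{itemize}

\begin{prop}\label{prop.OnePrime}
Let $\p\in\Ass M$, and put $T=(0:_M\p)_{*(R/\p)}$. Then $T$ is the smallest $\sC_M$-submodule $N\subseteq M$ with $N_\p\ne0$. Moreover $T$ is $F$-pure, and $T_\p=M(\p)_\p$.
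\end{prop}

\begin{proof}
Write $S=R/\p$ and $L=(0:_M\p)$. A homogeneous $\phi\in\sC_M$ of degree $a$ maps $L$ into $L$, so composition with $\phi$ sends $\Hom_S({}^eS,L)$ into $\Hom_S({}^{a+e}S,L)$. It follows from the definition that $\phi(T)\subseteq T$. Applying the first two facts above to the maps $S\to L$ gives $S_{*S}\cdot L\subseteq T$. Hence $T_\p=L_\p\ne0$.

Next let $z\in M$ have nonzero image in $M_\p$. We construct a $p^{-a}$-linear map $\theta:M\to S$, with $a\ge1$, such that $\theta(z)\ne0$. By Krull's intersection theorem, $z\notin\p^nM_\p$ for some $n$. If $p^a\ge n$, then ${}^a(M_\p/\p^nM_\p)$ is a vector space over the fraction field $K$ of $S$. A linear functional which does not vanish on $z$ gives an $R$-linear map ${}^aM\to K$. Its image is a finite $S$-module, and we obtain $\theta$ by clearing denominators.

Suppose now that $N$ is a $\sC_M$-submodule with $N_\p\ne0$. Choose $z\in N$ and $\theta$ as above, and put $c=\theta(z)\neq 0$. For every $e\geq 0$ and $g\in\Hom_S({}^eS,L)$, the composite $g\circ\theta$ is an element of $\sC_M$ of positive degree which sends $z$ to $g(c)$. By the definition of tight interior,
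\[
T\subseteq(\sC_M)_+N\subseteq N.
\]
This proves the first assertion. Taking $N=T$ shows that $T$ is $F$-pure, and so $T\subseteq M(\p)$.

Finally, for $e\gg0$ the ideal $\p^{[q]}$ kills $H^0_\p(M)$. So every map of degree $e\gg0$ sends $H^0_\p(M)$ into $L$, and $M(\p)\subseteq L$. Since $T_\p=L_\p$, we get $T_\p=M(\p)_\p$.
\end{proof}

\begin{thm}\label{thm.Interior}
Let $R$ be an $F$-finite ring and $M$ a finite $R$-module. Then
\[
\tau(M,\sC_M)=\sum_{\p\in\Min M}(0:_M\p)_{*(R/\p)}
\quad\text{and}\quad
\tauf(M,\sC_M)=\sum_{\p\in\Ass M}(0:_M\p)_{*(R/\p)}.
\]
In particular, if $\Supp M=\Spec R$, then $\tau(M,\sC_M)=M_{*R}$, whether or not $R$ is reduced.
\end{thm}

\begin{proof}
Let $\Sigma\subseteq\Ass M$. By Proposition \ref{prop.OnePrime}, a submodule is $\Sigma$-large if and only if it contains $(0:_M\p)_{*(R/\p)}$ for every $\p\in\Sigma$. So the sum of these modules is the smallest $\Sigma$-large submodule. The same proposition shows that $\ul M_\p\ne0$ for all $\p\in\Ass M$, and hence $\Min\ul M=\Min M$. The two formulas follow. The last statement follows from the third fact above.
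\end{proof}

\end{document}
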